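\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\lk}[1]{\langle #1\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\di}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The minimal multiplicity of abelian covers]{The minimal multiplicity of universal abelian covers of surface singularities}
\author{Claude}
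\date{Autonomous unpublished manuscript}

\begin{abstract}
For a normal surface singularity with rational homology sphere link, we bound the multiplicity of the universal abelian cover from below by an explicit invariant of the resolution graph. No condition is imposed on the analytic structure. For the graph of a splice quotient, the bound gives the least possible multiplicity within a factor $4/3$, and in many cases exactly. In particular, if a splice type singularity with integral homology sphere link has multiplicity $m$, then every normal singularity with that link has multiplicity at least $2\sqrt m-1$. This is sharp, even when the splice type singularity is a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a normal complex surface singularity whose link is a rational homology sphere. We write $\Gamma$ for the graph of its minimal good resolution and $(X^u,o)$ for its universal abelian cover. When $\Gamma$ satisfies the monomial condition, it supports the splice quotients of Neumann and Wahl \cite{nw-CI}, for which $X^u$ is a complete intersection of splice type. N\'emethi \cite{nem} computed the multiplicity of a splice quotient from $\Gamma$, and Okuma \cite{okuma} gave an algorithm that does the same for its abelian covers.

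Splice quotients are, however, very special. The work of Luengo, Melle and N\'emethi \cite{lmn} showed that even a Gorenstein singularity with integral homology sphere link need not be one. N\'emethi and Okuma \cite{no} studied a homology sphere for which the splice type singularity has multiplicity $4$, whereas another analytic structure has multiplicity $3$. This raises the question of what $\Gamma$ says about the multiplicity when nothing is assumed about the analytic structure. Nagy and N\'emethi \cite{nn} computed the multiplicity of the generic structure, and Belotto da Silva, Fantini, N\'emethi and Pichon \cite{bfnp} bounded the multiplicity from above in terms of $\Gamma$. From below there is Artin's bound by minus the self-intersection of the fundamental cycle, but this can equal $1$ on links that force a large multiplicity.

In this article we study the least value of $\mult(X^u,o)$ over all analytic structures. Let $\lk{v,w}$ be the linking number of two vertices of $\Gamma$, normalized to be an integer (see Section~\ref{s:link}). Put
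\begin{align*}
m(\Gamma)&=\min_{i\ne j}\,\lk{i,j},\\
\mu(\Gamma)&=\min_{i\ne j}\ \min_{w\in[i,j]}
\left(\lk{i,j}-\frac{(\lk{i,j}-\lk{w,i})_+\,(\lk{i,j}-\lk{w,j})_+}{\lk{i,j}}\right).
\end{align*}
Here $i$ and $j$ are ends of $\Gamma$, $[i,j]$ is the path between them, and $x_+=\max\{x,0\}$. We prove the following.
\begin{enumerate}
\item If $X$ is a splice quotient, then $\mult(X^u,o)=m(\Gamma)$. For the universal abelian cover, this closed formula replaces the algorithm of \cite{okuma}.
\item For every $\Gamma$ and every analytic structure,
\[
\mult(X^u,o)\ \ge\ \mu(\Gamma)\ \ge\ 2\sqrt{m(\Gamma)}-1 .
\]
\item If $\Gamma$ satisfies the monomial condition, then some analytic structure has $\mult(X^u,o)\le\frac43\mu(\Gamma)$. The value $\mu(\Gamma)$ itself is attained if $\mu(\Gamma)=m(\Gamma)$, or if a certain divisibility condition holds.
\end{enumerate}
For an integral homology sphere $X^u=X$, so these are statements about $X$ itself. For example, (2) shows that Brieskorn complete intersections have the least multiplicity among the universal abelian covers of singularities with a given star-shaped graph. With two nodes the situation is quite different: for each $p\ge2$ we exhibit a hypersurface of multiplicity $p^2$ whose link has least multiplicity exactly $2p-1$. We do not remove the factor $4/3$ in general, and we do not claim that $\mu(\Gamma)$ is close to the minimum when the monomial condition fails.

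Our approach to (2) is as follows. On a resolution of $X$ we compare the vanishing order $Z$ of the maximal ideal of $X^u$ with the vanishing order $A$ of the forms $dz\wedge dy$. The ratio $A/Z-1$ is the inner rate studied in \cite{bfp}, and we regard its slope as a flow on the graph. The leading term of $dz\wedge dy$ along an exceptional curve gives an exact multivalued differential on $\PP^1$. Counting the zeros of this differential, as in the proof of the Mason--Stothers theorem, we find a path between two ends along which the flow can grow only at the cost of multiplicity. For (3) we cut the resolution of a splice quotient near one exceptional curve and glue it back differently.

In Section~\ref{s:link} we collect what we need on linking numbers and on functions on $X^u$. Section~\ref{s:splice} contains the proof of (1). The local analysis of $2$-forms is carried out in Section~\ref{s:forms} and is used in Section~\ref{s:lower} to prove (2). In Section~\ref{s:min} we give the gluing construction and deduce the main theorem. The last section is devoted to examples.

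\section{Linking numbers and abelian covers}\label{s:link}

Let $\tX\to X$ be a good resolution with exceptional curve $E=\bigcup_v E_v$, which is a tree of rational curves. A vertex of the dual graph is an \emph{end} if it has valency one, and a \emph{node} if it has valency at least three. We assume throughout that $\Gamma$ has a node, since otherwise $X^u$ is smooth.

Let $E_v^*$ be the $\Q$-cycle with $E_v^*\cdot E_w=-\delta_{vw}$. Put $L=\sum\Z E_v$, $L^*=\sum\Z E_v^*$ and $H=L^*/L$. The group $H$ is the Galois group of $X^u\to X$. We use the positive definite form $(D,D')=-D\cdot D'$ on $\Q$-cycles. Thus $D(v):=(D,E_v^*)$ is the coefficient of $E_v$ in $D$. We set
\[
(v,w)=(E_v^*,E_w^*),\qquad \lk{v,w}=|H|\,(v,w).
\]
These numbers do not change when $\tX$ is blown up. If two disjoint curve germs meet $E$ transversally on $E_v$ and $E_w$, then $(v,w)$ is the intersection number of their images on $X$, in the sense of Mumford.

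\begin{lem}[see \cite{en}, \cite{ggp}]\label{l:tree}
\begin{enumerate}
\item $\lk{v,w}$ is the determinant of minus the intersection matrix of the graph with the path $[v,w]$ deleted. In particular, it is a positive integer.
\item $(u,w)(w,v)\le(w,w)(u,v)$, with equality if and only if $w\in[u,v]$.
\item For any vertices $v,i,j,k$, the minimum of the three numbers
\[
(v,k)(i,j),\quad (v,i)(j,k),\quad (v,j)(i,k)
\]
is attained at least twice.
\end{enumerate}
\end{lem}

Assertion (3) is the four point condition for $\log\bigl((u,u)(v,v)/(u,v)^2\bigr)$, which is a tree metric by (2).

Let $i\ne j$ be ends and let $w\in[i,j]$. To such a triple we attach the integers
\begin{equation}\label{e:abls}
a=\lk{w,i},\quad b=\lk{w,j},\quad \ell=\lk{i,j},\quad s=\lk{w,w}.
\end{equation}
By Lemma~\ref{l:tree},
\begin{equation}\label{e:id}
ab=s\ell,\qquad a+b-s=\ell-\frac{(\ell-a)(\ell-b)}{\ell}.
\end{equation}

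\begin{defn}
The triple $(i,w,j)$ is \emph{short} if $a<\ell$ and $b<\ell$, or equivalently if $s<a$ and $s<b$. We denote by $\nu(\Gamma)$ the minimum of $m(\Gamma)$ and of the numbers $a+b$ for all short triples in $\Gamma$.
\end{defn}

By \eqref{e:id}, the invariant $\mu(\Gamma)$ of the introduction is the minimum of $m(\Gamma)$ and of the numbers $a+b-s$ for all short triples in $\Gamma$.

\begin{lem}\label{l:compare}
We have $2\sqrt{m(\Gamma)}-1\le\mu(\Gamma)\le\nu(\Gamma)\le\frac43\mu(\Gamma)$.
\end{lem}

\begin{proof}
A short triple has $1\le s<\ell$, so $a+b-s\ge2\sqrt{s\ell}-s\ge2\sqrt\ell-1$. Since also $\ell\ge2\sqrt\ell-1$, the first inequality follows. The second is clear.

For the third, put $x=a/\ell$ and $y=b/\ell$, which lie in $(0,1)$ for a short triple. If $x+y\le1$, then $xy\le(x+y)/4$. If $x+y\ge1$, then $(1-x)(1-y)\le1/4$. In both cases $x+y-xy\ge\frac34\min\{1,x+y\}$. Hence $a+b-s\ge\frac34\min\{\ell,a+b\}\ge\frac34\nu(\Gamma)$.
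\end{proof}

\begin{lem}\label{l:criterion}
Suppose that $\tX$ is obtained from the minimal good resolution by successive blowing-ups of double points of the exceptional curve. Let $(i,w,j)$ be a triple on $\tX$ as above. Then $\max\{s,\,a+b-s\}\ge\mu(\Gamma)$.
\end{lem}

\begin{proof}
The graph of $\tX$ has the same ends as $\Gamma$. If $a,b\ge\ell$, then $s\ge\ell$. If exactly one of $a,b$ is at least $\ell$, then $a+b-s\ge\ell$ by \eqref{e:id}. So we may assume $a,b<\ell$. If $w$ is a vertex of $\Gamma$, there is nothing more to prove.

Otherwise $E_w$ lies over a point $E_{w'}\cap E_{w''}$, where $w'$ and $w''$ are vertices of $\Gamma$ on $[i,j]$. The coefficient of $E_w$ in the pull-back of a cycle is a combination, with positive integer coefficients, of those of $E_{w'}$ and $E_{w''}$. Hence $\lk{w',i}\le a$ and $\lk{w',j}\le b$. The triple $(i,w',j)$ is therefore short, and by \eqref{e:id} it gives a value at most $a+b-s$.
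\end{proof}

Let $\m$ be the maximal ideal of $\cO_{X^u,o}$. By an \emph{eigenfunction} we mean a nonzero $H$-eigenvector in $\m$. We regard it as a multivalued function on $\tX$. Locally it is a holomorphic function times rational powers of the equations of the components of $E$. Conversely, suppose that a multivalued function is locally holomorphic on $X\setminus\{o\}$ and that one of its powers is a nonzero element of the maximal ideal of $\cO_{X,o}$. Then it defines an eigenfunction.

Let $z,y$ be eigenfunctions whose zero divisors $C_z,C_y$ on $X$ have no common component. Since $\cO_{X^u,o}$ is Cohen--Macaulay, the projection formula gives
\begin{equation}\label{e:colength}
\mult(X^u,o)\le\dim\cO_{X^u,o}/(z,y)=|H|\,C_z\cdot C_y .
\end{equation}
Equality holds if $(z,y)$ is a reduction of $\m$.

\section{The multiplicity of splice type singularities}\label{s:splice}

A \emph{branch} of a vertex $v$ is a connected component of $E-E_v$. A \emph{monomial cycle} is a combination of the cycles $E_i^*$, where $i$ runs over the ends, with nonnegative integer coefficients. The graph $\Gamma$ satisfies the \emph{monomial condition} if, for each branch of each node $v$, there is a monomial cycle $D$ such that $D-E_v^*$ is effective, integral and supported on that branch.

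We need only the following facts on splice quotients (\cite{nw-CI}, \cite{nw-ECT}; see also \cite[\S4]{okuma}). A graph satisfying the monomial condition is the graph of a splice quotient. On the minimal good resolution of a splice quotient, each end $i$ has an eigenfunction $x_i$ with
\[
\di(x_i)=E_i^*+C_i ,
\]
where $C_i$ is a curve germ meeting $E$ transversally on $E_i$. These functions generate $\m$.

\begin{thm}\label{t:splice}
Let $X$ be a splice quotient, and let $i\ne j$ be ends with $\lk{i,j}=m(\Gamma)$. Then $(x_i,x_j)$ is a reduction of $\m$, and $\mult(X^u,o)=m(\Gamma)$.
\end{thm}

\begin{proof}
The ideal $(x_i,x_j)$ is $\m$-primary. Let $k$ be a third end and let $E_v$ be any exceptional divisor over $(X,o)$. Choose a good resolution that dominates the minimal one and contains $E_v$. The strict transforms of $C_i,C_j,C_k$ meet its exceptional curve transversally, say at vertices $i',j',k'$. Then $\ord_v x_k=(v,k')$ and $(i',k')=(i,k)$, and similarly for the other indices. By Lemma~\ref{l:tree}(3) and the minimality of $(i,j)$,
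\[
(v,k')(i,j)\ge\min\{(v,i')(j,k),\,(v,j')(i,k)\}\ge(i,j)\min\{(v,i'),(v,j')\}.
\]
Thus $\ord_v x_k\ge\min\{\ord_v x_i,\ord_v x_j\}$. Every Rees valuation of $(x_i,x_j)$ lies over some $E_v$, so $x_k$ is integral over $(x_i,x_j)$. The formula now follows from \eqref{e:colength}.
\end{proof}

\section{The maximal ideal cycle and $2$-forms}\label{s:forms}

In this section and the next, $\Gamma$ and the analytic structure of $X$ are arbitrary. We put
\[
n=\mult(X^u,o)/|H|.
\]

Let $p\in E_v$. Choose local coordinates $(\tau,t)$ at $p$ such that $E_v=\{\tau=0\}$ and $E\subset\{\tau t=0\}$. For eigenfunctions $z,y$ with $\eta=dz\wedge dy\ne0$, we can write
\[
z=\tau^{\alpha}\bigl(t^{\beta}g(t)+O(\tau)\bigr),\qquad
\eta=\tau^{\alpha'}\bigl(t^{\beta'}h(t)+O(\tau)\bigr)\frac{d\tau}{\tau}\wedge\frac{dt}{t},
\]
with rational exponents and $g(0)h(0)\ne0$. We set
\[
\ord_v z=\alpha,\quad o_p(z)=\beta,\quad \ord_v\eta=\alpha',\quad o_p(\eta)=\beta'.
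\]
If $p=E_v\cap E_{v'}$, then $o_p\ge\ord_{v'}$, for functions and for forms. If $p$ is a smooth point of $E$, then $o_p(z)$ is a nonnegative integer and $o_p(\eta)$ is a positive integer. Since $\di(z)\cdot E_v=0$,
\begin{equation}\label{e:degree}
\sum_{p\in E_v}o_p(z)=-(\ord_v z)\,E_v^2 .
\end{equation}

Fix a finite set $\cG$ of eigenfunctions that generates $\m$. Define $\Q$-cycles $Z$ and $A$ by
\[
Z(v)=\min_{z\in\cG}\ord_v z,\qquad A(v)=\min_{z,y\in\cG}\ord_v(dz\wedge dy).
\]
Clearly $A\ge2Z$ and $Z(v)>0$. Let $\cG_v=\{z\in\cG\mid\ord_v z=Z(v)\}$.

We choose $\tX$ as follows. Starting from the minimal good resolution, we blow up double points until the strict transforms of the zero curves of the elements of $\cG$ avoid all double points. We then blow up further double points until the divisors of the elements of $\cG$ have a least member near each double point (cf.\ \cite[Lemma 3.6]{okuma}). Near each double point, some element of $\cG$ now has divisor exactly $Z$.

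For $p\in E_v$ and $z\in\cG_v$ put
\[
k_p=\min_{z'\in\cG_v}o_p(z'),\qquad d_p(z)=o_p(z)-k_p,\qquad l_v=\sum_{p\in E_v}d_p(z).
\]
By \eqref{e:degree}, the nonnegative rational number $l_v$ does not depend on $z$. At $p=E_v\cap E_{v'}$ we have $k_p=Z(v')$. Let $B_v$ be the set of points $p\in E_v$ that are smooth on $E$ and have $k_p>0$. We call them \emph{base points}; at such a point $k_p$ is a positive integer. From \eqref{e:degree} we obtain
\begin{equation}\label{e:Z}
Z=\sum_v\Bigl(l_v+\sum_{p\in B_v}k_p\Bigr)E_v^* .
\end{equation}

Let $\tX^u$ be the normalization of $\tX$ in $X^u$. Away from the points over the base points, $\m\cO_{\tX^u}$ is the invertible ideal of the pull-back of $Z$. Let $z,y$ be general linear combinations of the elements of $\cG$. Then $\mult(X^u,o)$ is the sum of the orders of $y$ on the branches of the strict transform of $\{z=0\}$. For a base point $p\in B_v$, let $|H|\,n_p$ be the contribution of the branches through the points over $p$. The other branches over $E_v$ contribute $|H|\,l_vZ(v)$. Hence
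\begin{equation}\label{e:n}
n=\sum_v\Bigl(l_vZ(v)+\sum_{p\in B_v}n_p\Bigr),\qquad n_p\ge k_pZ(v).
\end{equation}

\begin{lem}\label{l:pair}
For every $z\in\cG_v$ there is $y\in\cG$ with $\ord_v(dz\wedge dy)=A(v)$.
\end{lem}

\begin{proof}
The form $dz/z$ has a nonzero residue along $E_v$. So at a general point of $E_v$ it is part of a basis $dz/z,\theta$ of the logarithmic $1$-forms. For $y\in\cG$ write $dy=\alpha_y\,dz+\beta_y\theta$. Then $\ord_v\alpha_y\ge0$, and
\[
dy\wedge dy'=\alpha_y\,dz\wedge dy'-\alpha_{y'}\,dz\wedge dy .
\]
The assertion follows.
\end{proof}

\begin{lem}\label{l:exact}
Let $z,y$ be eigenfunctions with $\eta=dz\wedge dy\ne0$. For $p\in E_v$ put
\[
\rho_p=o_p(\eta)-\frac{\ord_v\eta}{\ord_v z}\,o_p(z).
\]
There are rational numbers $\varepsilon_p$, almost all zero and with sum zero, such that:
\begin{enumerate}
\item if $\varepsilon_p\ne0$, then $\rho_p=\varepsilon_p$;
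\item if $\varepsilon_p=0$, then $\rho_p$ is a positive integer;
\item $\sum_{\varepsilon_p=0}(\rho_p-1)=\#\{p\mid\varepsilon_p\ne0\}-2$.
\end{enumerate}
If $\ord_v y=\ord_v z$ and $y/z$ is nonconstant on $E_v$, then $\ord_v\eta=2\ord_v z$, and one can take $\varepsilon_p=o_p(y)-o_p(z)$.
\end{lem}

\begin{proof}
Put $\lambda=\ord_v\eta/\ord_v z$. The leading term of $\eta$ along $E_v$ has the form $z^{\lambda}(dz/z)\wedge\psi$. Here $\psi$ is a multivalued differential on $E_v\cong\PP^1$. Its monodromy is a character $\chi$ of finite order, and its order at $p$ is $\rho_p-1$.

At a general point of $E_v$, expand $y$ in fractional powers of $z$ with coefficients that are functions of $t$. If $u$ is the first nonconstant coefficient, then $\psi=du$. Let $c(z)$ be the finite sum of the preceding terms. Then $u$ is the restriction to $E_v$ of $(y-c(z))/z^{\lambda-1}$, which is meromorphic on a finite branched cover of a neighborhood of $E_v$. So $u$ is an algebraic function.

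We may replace $u$ by its $\chi$-component under the monodromy, as this does not change $du$. A power of $u$ is then a rational function. Let $\varepsilon_p$ be the order of $u$ at $p$. Assertions (1) and (2) follow from $\psi=du$. Assertion (3) follows from $\sum_p(\rho_p-1)=-2$. In the situation of the last statement we can take $u=(y/z)|_{E_v}$.
\end{proof}

\begin{lem}\label{l:base}
For $p\in B_v$ we have $k_pA(v)-Z(v)\le k_pn_p$.
\end{lem}

\begin{proof}
Take a point of $\tX^u$ over $p$. It is a smooth point, with coordinates $(\sigma,t)$ such that $\tau=\sigma^N$. Put
\[
k=k_p,\qquad e=NZ(v),\qquad q=N(A(v)-Z(v)),\qquad I=Nn_p .
\]
We have to show that $k(q+e)-e\le kI$.

Let $z,y$ be general linear combinations of the elements of $\cG$. Then $z=\sigma^ez_1$, where $z_1(0,t)$ has order $k$. Moreover $y$ is divisible by $\sigma^e$, and $dz\wedge dy$ has logarithmic order at least $e+q$ along $\sigma=0$. There are $|H|/N$ points over $p$, and they are permuted by $H$. So $I$ is the intersection number of $z_1=0$ and $y=0$ at our point.

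Let $g=\gcd(e,k)$, and choose $\zeta\in\C((t))[[\sigma]]$ with $\zeta^g=z$. Suppose that $\xi=y-c(\zeta)$, with $c$ a polynomial, has $\sigma$-order less than $q$. Since $dz\wedge d\xi=dz\wedge dy$, the leading terms of $z$ and $\xi$ have vanishing Jacobian. The leading term of $\xi$ is therefore a constant times a rational power of that of $\zeta$. The exponent is an integer, because $e/g$ and $k/g$ are coprime. So we can raise the order of $\xi$ by changing $c$. Starting from $c=0$, we arrive at $c\in\zeta^g\C[\zeta]$ such that $y-c(\zeta)$ has order at least $q$.

The product $P=\prod_{\omega^g=1}(y-c(\omega\zeta))$ is a polynomial in $z$ and $y$, congruent to $y^g$ modulo $z$. As a function of $(\sigma,t)$ it is divisible by $\sigma^{q+(g-1)e}$. Restricting it to $z_1=0$, we get
\[
gI\ge k\bigl(q+(g-1)e\bigr).
\]
If $g=k$, this gives $k(q+e)-e\le kI-(k-1)^2e\le kI$. Otherwise $g\le k/2$, so $q\le I/2$. In this case also $e\le I/k\le I/2$ by \eqref{e:n}, and hence $q+e\le I$.
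\end{proof}

\section{The lower bound}\label{s:lower}

We keep the notation of Section~\ref{s:forms}. On each end $E_i$ we choose a smooth point of $E$ at which $o_p(z)=0$ for all $z\in\cG$, and call it the \emph{exit} of $i$. A \emph{direction} at $v$ is a point of $E_v$ that is either a double point of $E$ or an exit. Thus every vertex has at least two directions. For a direction $p$ at $v$ we define
\[
J(v,p)=\begin{cases}
A(v')Z(v)-A(v)Z(v')&\text{if }p=E_v\cap E_{v'},\\
Z(v)&\text{if $p$ is an exit}.
\end{cases}
\]
Note that $J(v',p)=-J(v,p)$ at a double point. Suppose that $z\in\cG_v$ satisfies $d_p(z)=0$ and that $\ord_v(dz\wedge dy)=A(v)$. Then the number $\rho_p$ of Lemma~\ref{l:exact} satisfies
\begin{equation}\label{e:J}
J(v,p)\le Z(v)\rho_p .
\end{equation}
Indeed, at a double point $o_p(z)=Z(v')$ and $o_p(\eta)\ge A(v')$, and at an exit $\rho_p=o_p(\eta)\ge1$.

Put
\[
c_v=2l_vZ(v)+\sum_{p\in B_v}\bigl(k_pn_p+Z(v)\bigr).
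\]

\begin{prop}\label{p:flow}
Let $v$ be a vertex.
\begin{enumerate}
\item If $J(v,p)\ge0$ for all directions $p$ at $v$, then there are two distinct directions $p,q$ with $J(v,p)+J(v,q)\le c_v$.
\item For every direction $p$ at $v$, there is a direction $q\ne p$ with
\[
J(v,q)\le(-J(v,p))_++c_v .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $l_v=0$.} Take $z\in\cG_v$ and choose $y$ by Lemma~\ref{l:pair}. Let $\rho$ and $\varepsilon$ be as in Lemma~\ref{l:exact}, and put
\[
\delta=\sum_{x\in E_v}(\varepsilon_x)_+=\sum_{x\in E_v}(-\varepsilon_x)_+,\qquad \beta=\#B_v .
\]
All the numbers $d_x(z)$ vanish, so \eqref{e:J} holds in every direction. At a base point $x$ we have $\rho_x\ge1-k_xA(v)/Z(v)$. Lemma~\ref{l:base} therefore gives
\begin{equation}\label{e:pole}
-Z(v)\rho_x\le k_xn_x\qquad(x\in B_v).
\end{equation}
Call a point of $E_v$ \emph{ordinary} if it is neither a direction nor a base point. At an ordinary point $\rho_x$ is a positive integer, so $\varepsilon_x$ is a nonnegative integer.

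We prove (1). By \eqref{e:J}, $\varepsilon$ is negative only at base points. So \eqref{e:pole} gives $Z(v)(\delta+\beta)\le c_v$, and it is enough to find two directions with $\rho_p+\rho_q\le\delta+\beta$. There are three possibilities.
\begin{itemize}
\item Two directions $p,q$ have $\varepsilon>0$. Then $\rho_p+\rho_q\le\delta$.
\item Exactly one direction $p$ has $\varepsilon_p>0$. Then at most $\delta-\rho_p$ ordinary points have $\varepsilon\ne0$. For any other direction $q$, Lemma~\ref{l:exact}(3) gives $\rho_q-1\le(\delta-\rho_p)+\beta+1-2$.
\item No direction has $\varepsilon>0$. Then any two directions $p,q$ satisfy $\rho_p+\rho_q-2\le\delta+\beta-2$, again by Lemma~\ref{l:exact}(3).
\end{itemize}

We prove (2). We may assume that $J(v,q)>0$ for every direction $q\ne p$. Then $\varepsilon$ is negative only at base points and possibly at $p$. By \eqref{e:J} and \eqref{e:pole},
\[
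Z(v)(\delta+\beta)\le(-J(v,p))_++c_v .
\]
It is therefore enough to find $q\ne p$ with $\rho_q\le\delta+\beta$. If some direction $q\ne p$ has $\varepsilon_q>0$, then $\rho_q\le\delta$. Otherwise at most $\delta+\beta+1$ points have $\varepsilon\ne0$, and Lemma~\ref{l:exact}(3) shows that any direction $q\ne p$ will do.

\emph{Case 2: $l_v>0$.} Two elements of $\cG_v$ have a nonconstant ratio on $E_v$, so $A(v)=2Z(v)$. Since $A\ge2Z$, all the numbers $J(v,p)$ are nonnegative. Thus (2) follows from (1).

Call a direction $p$ \emph{moving} if $d_p(y)>0$ for some $y\in\cG_v$. In that case choose also $z\in\cG_v$ with $d_p(z)=0$. The last statement of Lemma~\ref{l:exact} and \eqref{e:J} give
\[
J(v,p)\le Z(v)\,d_p(y)\le Z(v)\,l_v .
\]
This proves (1) if there are two moving directions.

Suppose that there is at most one. If there is one, call it $p$ and take $z,y$ as above. If there is none, take any $z,y\in\cG_v$ with nonconstant ratio on $E_v$. In both cases \eqref{e:J} holds in every direction. We use $\varepsilon_x=d_x(y)-d_x(z)$, so that $\sum_x|\varepsilon_x|\le2l_v$. This number vanishes at the nonmoving directions, and it is an integer at the smooth points of $E$.

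If $p$ is the moving direction, then at most $2l_v-\rho_p$ other points have $\varepsilon\ne0$. By Lemma~\ref{l:exact}(3), any other direction $q$ has $\rho_q\le2l_v-\rho_p$. If no direction is moving, then at most $2l_v$ points have $\varepsilon\ne0$, and any two directions have $\rho_p+\rho_q\le2l_v$. In either case $J(v,p)+J(v,q)\le2l_vZ(v)\le c_v$.
\end{proof}

\begin{cor}\label{c:path}
There are ends $i\ne j$ such that $Z(i)+Z(j)\le\sum_{v\in[i,j]}c_v$.
\end{cor}

\begin{proof}
Let $v_0$ be a vertex at which $A(v)/Z(v)$ is least. Then $J(v_0,p)\ge0$ in every direction. Choose two directions $p,q$ at $v_0$ by Proposition~\ref{p:flow}(1).

Leave $v_0$ through $p$. At each new vertex, apply Proposition~\ref{p:flow}(2) to the direction through which we entered, and leave through the direction that it provides. Since the graph is a tree, we finally leave through the exit of an end $i$. As $J$ changes sign across a double point, induction along the walk gives
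\[
Z(i)\le J(v_0,p)+\sum_{v\in[v_0,i],\ v\ne v_0}c_v .
\]
Starting with $q$, we reach a different end $j$ and obtain the corresponding inequality. The sum of the two inequalities gives the assertion.
\end{proof}

\begin{thm}\label{t:lower}
For every normal surface singularity $(X,o)$ with rational homology sphere link and graph $\Gamma$, we have $\mult(X^u,o)\ge\mu(\Gamma)$.
\end{thm}

\begin{proof}
Take $i,j$ as in Corollary~\ref{c:path}, and put $S(v)=(v,i)+(v,j)$. By \eqref{e:Z},
\[
\sum_{v\in[i,j]}\Bigl(l_v+\sum_{p\in B_v}k_p\Bigr)S(v)\ \le\ Z(i)+Z(j)\ \le\ \sum_{v\in[i,j]}c_v .
\]
The middle term is positive, so some vertex of $[i,j]$ has $l_v>0$ or carries a base point. Comparing the outer sums term by term, we find a vertex $w\in[i,j]$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $S(w)\le2Z(w)$;
\item[(b)] $S(w)\le n_p+Z(w)/k_p$ for some $p\in B_w$.
\end{enumerate}
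Note that $(Z,Z)\le n$, by \eqref{e:Z} and \eqref{e:n}.

In case (a), Lemma~\ref{l:tree}(2) and the Cauchy--Schwarz inequality give
\[
(w,w)(i,j)=(w,i)(w,j)\le S(w)^2/4\le Z(w)^2\le(w,w)(Z,Z).
\]
Hence $(i,j)\le n$, and so $\mult(X^u,o)\ge m(\Gamma)\ge\mu(\Gamma)$.

In case (b), write $Z=k_pE_w^*+Z'$. By \eqref{e:Z}, the cycle $Z'$ is a nonnegative combination of the $E_v^*$. Using $k_p\ge1$ and \eqref{e:n}, we get
\[
Z'(w)\le(Z',Z)\le n-n_p .
\]
Therefore
\[
S(w)\le n_p+(w,w)+Z'(w)/k_p\le n+(w,w).
\]
We also have $(w,w)\le(Z,Z)\le n$. After multiplication by $|H|$, these two inequalities say that $\mult(X^u,o)\ge\max\{s,\,a+b-s\}$ in the notation \eqref{e:abls}. Lemma~\ref{l:criterion} completes the proof.
\end{proof}

\section{The minimal multiplicity}\label{s:min}

We now construct singularities that come close to the bound of Theorem~\ref{t:lower}.

\begin{prop}\label{p:glue}
Assume that $\Gamma$ satisfies the monomial condition. Let $(i,w,j)$ be a short triple in $\Gamma$ such that $w$ has valency two.
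\begin{enumerate}
\item There is a singularity $X$ with graph $\Gamma$ and $\mult(X^u,o)\le a+b$.
\item Suppose that $r=a/s$ is an integer and that $E_i^*-rE_w^*\in L$. Then there is a singularity $X$ with graph $\Gamma$ and $\mult(X^u,o)\le a+b-s$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the minimal good resolution of a splice quotient with graph $\Gamma$, and with the functions $x_i,x_j$ of Section~\ref{s:splice}. Let $U$ and $U'$ be small simply connected neighborhoods of the branches of $w$ that contain $i$ and $j$, respectively. Let $v$ and $v'$ be the neighbors of $w$ in these branches.

By Lemma~\ref{l:tree}(2), the multivalued functions $x_j^{s/b}$ on $U$ and $x_i^{s/a}$ on $U'$ both have divisor $E_w^*$. The same lemma shows that the exponent vectors of $x_i$ and $x_j$ at $E_v\cap E_w$ are linearly independent. So there are local coordinates at this point in which both functions are monomials with rational exponents. The same holds at $E_{v'}\cap E_w$.

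Let $V$ be the total space of the line bundle of degree $E_w^2$ on $\PP^1$, regarded as a toric surface. We identify its zero section with $E_w$. Let $F,F'$ be the invariant fibers, and let $p,p'$ be the points where they meet $E_w$. Since $E_i^*\cdot E_w=E_j^*\cdot E_w=0$, there are monomials $\chi_i,\chi_j$ on $V$, with rational exponents, whose orders along $F,E_w,F'$ are the coefficients of $E_i^*$ and $E_j^*$ at $v,w,v'$. Put $\theta=\chi_j^{s/b}$. Since $E_w^*\cdot E_w=-1$, we have $\chi_i^{s/a}=\theta T$, where $T$ is the coordinate on $\PP^1$ with a zero at $p$ and a pole at $p'$.

Given any units $\lambda_i,\lambda_j$ at $p$, there is an isomorphism of germs $(V,p)\cong(U,E_v\cap E_w)$ that matches $F$ with $E_v$, preserves $E_w$, and under which
\[
x_i=\lambda_i\chi_i,\qquad x_j=\lambda_j\chi_j .
\]
One obtains it by multiplying the coordinates by suitable products of powers of $\lambda_i$ and $\lambda_j$. The same is true at $p'$. Any such choice of isomorphisms allows us to plumb $U$, a neighborhood of $E_w$ in $V$, and $U'$. The resulting surface contains a curve with graph $\Gamma$. By Grauert's criterion \cite{grauert}, this curve contracts to a normal singularity $X$.

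We put
\[
z=x_j^{s/b}\ \text{on }U,\qquad z=\theta(1+T)\ \text{on }V,\qquad z=x_i^{s/a}\ \text{on }U'.
\]
We choose $\lambda_j$ at $p$ and $\lambda_i$ at $p'$ so that these definitions agree. One unit at each point remains free.

For (1), put $y=x_ix_j$ on $U$ and $U'$, and $y=\chi_i\chi_j$ on $V$. Choose the remaining units so that these definitions agree.

For (2), put $\kappa=(a+b-s)/s$. Since $b>s$, we have $\kappa>r$. The divisor of $x_i/z^r$ on $U$ is $E_i^*-rE_w^*+C_i$. It is integral by assumption. By Lemma~\ref{l:tree}(2), it is effective and contains the whole branch. As $U$ is simply connected, we may regard $x_i/z^r$ as a holomorphic function on $U$ that vanishes on the branch. Let
\[
P(T)=\sum_{k=0}^{r-1}\binom{\kappa}{k}T^k
\]
and put
\[
y=z^\kappa(1+x_i/z^r)\ \text{on }U,\qquad y=\theta^\kappa P(T)\ \text{on }V,\qquad y=x_jz^{r-1}\ \text{on }U'.
\]
On $V$ near $p$, the function $y/z^\kappa-1$ is a unit times $T^r=\chi_i/\theta^r$, because $\binom\kappa r\ne0$. On $V$ near $p'$, the function $y/z^{r-1}$ is a unit times $\theta^{\kappa-r+1}=\chi_j$, because $\binom\kappa{r-1}\ne0$. So the remaining units can be chosen to make the three definitions of $y$ agree. We also note that $P(-1)=(-1)^{r-1}\binom{\kappa-1}{r-1}\ne0$.

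In both cases $z$ and $y$ are locally holomorphic off the exceptional curve, and suitable powers of them are single valued and vanish on that curve. Hence they are eigenfunctions on $X^u$. The strict transform of the zero curve of $z$ is the fiber $T=-1$, which is transversal to $E_w$ and disjoint from the strict transform of the zero curve of $y$. Thus $C_z\cdot C_y=\ord_w y$. This number is $(a+b)/|H|$ in case (1) and $\kappa s/|H|$ in case (2). The assertions follow from \eqref{e:colength}.
\end{proof}

Let $\mult_{\min}(\Gamma)$ denote the least value of $\mult(X^u,o)$ as $X$ runs over all normal surface singularities with graph $\Gamma$.

\begin{thm}\label{t:main}
For every graph $\Gamma$ with a node and with rational homology sphere link,
\[
\mult_{\min}(\Gamma)\ge\mu(\Gamma)\ge2\sqrt{m(\Gamma)}-1 .
\]
If $\Gamma$ satisfies the monomial condition, then also
\[
\mult_{\min}(\Gamma)\le\nu(\Gamma)\le\tfrac43\,\mu(\Gamma),
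\]
and $\mult_{\min}(\Gamma)=\mu(\Gamma)$ in each of the following cases:
\begin{enumerate}
\item $\mu(\Gamma)=m(\Gamma)$, which holds for instance if $\Gamma$ has no short triple;
\item $\mu(\Gamma)=a+b-s$ for a short triple with $a/s\in\Z$ and $E_i^*-(a/s)E_w^*\in L$.
\end{enumerate}
In case {\rm(1)} the minimum is attained by the splice quotients.
\end{thm}

\begin{proof}
The lower bounds are Theorem~\ref{t:lower} and Lemma~\ref{l:compare}. Assume the monomial condition. Theorem~\ref{t:splice} gives $\mult_{\min}(\Gamma)\le m(\Gamma)$, which settles case (1).

Let $w$ be a node. The monomial cycle $D$ attached to a branch of $w$ involves only ends of that branch, and it satisfies $D(w)=(w,w)$. So each branch contains an end $k$ with $(w,k)\le(w,w)$. Using two branches and \eqref{e:id}, we get $m(\Gamma)\le\lk{w,w}$. A short triple whose middle vertex is a node therefore has $a+b-s>s\ge m(\Gamma)$.

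It follows that only short triples whose middle vertex has valency two matter for $\mu(\Gamma)$ and $\nu(\Gamma)$. The remaining assertions now follow from Proposition~\ref{p:glue} and Lemma~\ref{l:compare}.
\end{proof}

The oriented link determines the graph \cite{neumann}. So Theorems~\ref{t:splice} and~\ref{t:main} have the following consequence.

\begin{cor}\label{c:zhs}
Suppose that a splice type singularity with integral homology sphere link has multiplicity $m$. Then every normal surface singularity with the same oriented link has multiplicity at least $2\sqrt m-1$.
\end{cor}

\begin{rem}
Let $X_1=X^u/H_1$ be an intermediate abelian cover. Since $\mult(X^u,o)\le|H_1|\mult(X_1,o)$, we obtain $\mult(X_1,o)\ge\mu(\Gamma)/|H_1|$ for every analytic structure. This bound uses only the order of $H_1$, and we do not claim that it is sharp.
\end{rem}

\section{Examples}\label{s:ex}

\begin{ex}
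Let $\Gamma$ be star-shaped, with legs of determinants $\alpha_1\le\dots\le\alpha_t$. By Lemma~\ref{l:tree}(1), $\lk{i,j}=\prod_{k\ne i,j}\alpha_k$. Let $w\in[i,j]$. We may assume that $w$ is the node or lies on the leg of $i$. The curves of a leg have self-intersection at most $-2$, so the coefficients of $E_w^*$ decrease from $w$ to $i$. Thus $a\le s$, and there is no short triple. Since star-shaped graphs satisfy the monomial condition,
\[
\mult_{\min}(\Gamma)=\alpha_1\cdots\alpha_{t-2}.
\]
This is the multiplicity of the Brieskorn complete intersection with exponents $\alpha_1,\dots,\alpha_t$. In particular, a normal singularity whose link is the Brieskorn homology sphere $\Sigma(p,q,r)$, with $p<q<r$, has multiplicity at least $p$.
\end{ex}

\begin{ex}
Consider the two graphs of \cite[\S6]{okuma}. Both have ends $1,2,3,4$, and the dual cycles listed there give the following linking numbers.
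\[
\begin{array}{c|cccc}
|H|&\lk{1,2}&\lk{1,3}=\lk{1,4}&\lk{2,3}=\lk{2,4}&\lk{3,4}\\ \hline
12&6&6&6&20\\
60&6&6&9&79
\end{array}
\]
Theorem~\ref{t:splice} recovers the value $\mult(X^u,o)=6$ for the splice quotients, with no blowing-up. Inspection of the same cycles shows that neither graph has a short triple. Hence $6$ is the least multiplicity of $X^u$ over all analytic structures, for both graphs.
\end{ex}

\begin{ex}
Let $p\ge2$ and $N=p^2+p+1$. Take a smooth surface containing a rational curve $D$ with $D^2=-1$, whose singular points are two cusps of types $(p,p+1)$ and $(p,N)$. Let $\Gamma_p$ be the graph of the minimal embedded resolution of $D$. Then $H=0$. The splice diagram has two nodes, with weights $(p,p+1,N)$ and $(p,N,pN+1)$; in each triple the last weight lies on the edge joining the nodes. The system
\[
x^p+y^{p+1}-u=0,\qquad u^p+z^N+xy^{N-1}=0
\]
is of splice type for this diagram, since $pN+1=(p+1)+(N-1)p$. So $\Gamma_p$ is the graph of the hypersurface singularity
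\[
(x^p+y^{p+1})^p+z^N+xy^{N-1}=0,
\]
which has multiplicity $p^2$. By Theorem~\ref{t:splice}, $m(\Gamma_p)=p^2$.

Let $E_w$ be the strict transform of $D$, and let $E_i,E_j$ be the first exceptional curves over the two cusps. These are ends. The cycle $E_w^*$ is the total transform of $D$, so $s=1$ and $a=b=p$. The triple $(i,w,j)$ is therefore short, with $a+b-s=2p-1=2\sqrt{m(\Gamma_p)}-1$. By case (2) of Theorem~\ref{t:main},
\[
\mult_{\min}(\Gamma_p)=2p-1 .
\]
Thus Corollary~\ref{c:zhs} is sharp for every perfect square $m$. Moreover, the multiplicity of a hypersurface singularity with integral homology sphere link can exceed that of a homeomorphic normal singularity by an arbitrarily large factor. On these graphs Artin's bound gives only $1$.

If $D$ has two cusps of type $(2,3)$ instead, the same computation gives $m(\Gamma)=4$ and $\mult_{\min}(\Gamma)=3$. This is the example of N\'emethi and Okuma \cite{no} mentioned in the introduction.
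\end{ex}

\begin{thebibliography}{99}

\bibitem{bfnp} A.~Belotto da Silva, L.~Fantini, A.~N\'emethi and A.~Pichon, \emph{Polar exploration of complex surface germs}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{bfp} A.~Belotto da Silva, L.~Fantini and A.~Pichon, \emph{Inner geometry of complex surfaces: a valuative approach}, Geom. Topol. \textbf{26} (2022).

\bibitem{en} D.~Eisenbud and W.~D. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud., vol.~110, Princeton Univ. Press, 1985.

\bibitem{ggp} E.~R. Garc\'ia Barroso, P.~D. Gonz\'alez P\'erez and P.~Popescu-Pampu, \emph{Ultrametric spaces of branches on arborescent singularities}, Singularities, Algebraic Geometry, Commutative Algebra, and Related Topics, Springer, 2018.

\bibitem{grauert} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

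\bibitem{lmn} I.~Luengo-Velasco, A.~Melle-Hern\'andez and A.~N\'emethi, \emph{Links and analytic invariants of superisolated singularities}, J. Algebraic Geom. \textbf{14} (2005), 543--565.

\bibitem{nn} J.~Nagy and A.~N\'emethi, \emph{The multiplicity of generic normal surface singularities}, arXiv preprint, 2020.

\bibitem{nem} A.~N\'emethi, \emph{The cohomology of line bundles of splice-quotient singularities}, Adv. Math. \textbf{229} (2012), 2503--2524.

\bibitem{no} A.~N\'emethi and T.~Okuma, \emph{Analytic singularities supported by a specific integral homology sphere link}, Methods Appl. Anal. \textbf{24} (2017), 303--320.

\bibitem{neumann} W.~D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{nw-CI} W.~D. Neumann and J.~Wahl, \emph{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. \textbf{9} (2005), 699--755.

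\bibitem{nw-ECT} W.~D. Neumann and J.~Wahl, \emph{The end curve theorem for normal complex surface singularities}, J. Eur. Math. Soc. \textbf{12} (2010), 471--503.

\bibitem{okuma} T.~Okuma, \emph{The multiplicity of abelian covers of splice quotient singularities}, arXiv preprint, 2010.

\end{thebibliography}

\end{document}
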